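# The peeling decoder beyond covariance evolution: two-time covariances and the $n^{-1/3}$ term of the scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** For irregular LDPC ensembles on the erasure channel, we give in closed form the covariance of the peeling process at any two times. We then determine the block erasure probability near the threshold through order $n^{-1/3}$. The remainder is $O(n^{-1/2}\log n)$ for one critical point and $O(n^{-3/8}\log n)$ for several. This proves the refined block scaling law of Amraoui, Montanari, Richardson and Urbanke with its conjectured error $O(n^{-1/3})$, and shows that this error is sharp. We also find the $n^{-1/3}$ term for the 2-core of a random hypergraph, which Dembo and Montanari left open.

## 1. Previous results and what is new

Let $\varphi$ be the standard normal density and $Q(v)=\int_v^\infty\varphi$. Amraoui, Montanari, Richardson and Urbanke [2] proved the scaling law
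$$P_B=Q\big(\sqrt n(\epsilon^*-\epsilon)/\alpha\big)+o(1),$$
where $\alpha$ is obtained from differential equations called covariance evolution. Nozaki, Kasai and Sakaniwa [1] solved these equations. Their theorem gives the limiting covariance of the residual degree counts at a single time, and hence $\alpha$.

It was conjectured in [2], and again in [3, Conjectures 1 and 2], that shifting $\epsilon^*$ by an explicit multiple of $n^{-2/3}$ reduces the error to $O(n^{-1/3})$. The best previous results I know are the following.

* Dembo and Montanari [4] proved the shift for uniform random hypergraphs, with error $O(n^{-\eta})$ for every $\eta<5/26$. In Remark 2.4 they predict that the next term has order $n^{-1/3}$, and pose its determination as an open problem.
* Szczegot [5] obtained the error $O(n^{-\eta})$ for every $\eta<1/4$. His theorem covers general density dependent Markov chains with several critical times, and he applies it to irregular hypergraphs.

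Thus the $n^{-1/6}$ term produced by the shift was understood, but the known errors were larger than $n^{-1/3}$. This paper proves three new results.

1. Theorem 1 gives the whole limiting Gaussian process in closed form. The main theorem of [1] is its equal-time case.
2. Theorem 2 gives the scaling law for irregular LDPC ensembles through order $n^{-1/3}$, with explicit constants and any number of critical points.
3. Theorem 3 solves the problem of Dembo and Montanari.

I treat block erasure only, not the bit erasure part of the conjecture. I do not claim that the new remainders are optimal.

Several ideas are borrowed. Random labels on half-edges were used for cores by Janson and Luczak [10]. The first step of our coupling is due to Kurtz [7]. Barbour [9] found a normal approximation with error $O(n^{-1/2}\log n)$ for scalar Brownian motion against a curved boundary. Section 4 proves an analogue for a coordinate of a multidimensional diffusion with several contact points.

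## 2. Results

### The model

Fix edge degree polynomials $\lambda(y)=\sum\lambda_ky^{k-1}$ and $\rho(x)=\sum\rho_sx^{s-1}$. All degrees are at least 2, and the largest check degree $d_c$ is at least 3. Put $\Lambda=1/\int_0^1\lambda$.

The graph has $n$ variable nodes and $\xi=\Lambda n+O(1)$ edges. There are $n_k=\xi\lambda_k/k+O(1)$ variables of degree $k$ and $m_s=\xi\rho_s/s+O(1)$ checks of degree $s$. Sockets are matched uniformly, and degrees count multiple edges. Each variable is erased independently with probability $\epsilon$.

The decoder first removes the unerased variables. In each later step it removes the variable attached to a check of degree one. Let $l_k$ and $r_j$ count the residual edges at variables of degree $k$ and at checks of degree $j$. Let $\mathbf X_i$ be the vector of these counts after $i$ steps.

Write
$$x=x(y)=\epsilon\lambda(y),\qquad e=xy,\qquad t(y)=\int_y^1x(u)\,du,\qquad \pi_{s,j}(x)=\binom sjx^j(1-x)^{s-j}.$$
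The fluid limit $\bar{\mathbf X}(y)$ of $\mathbf X_{\lfloor\xi t(y)\rfloor}/\xi$, found by Luby et al. [6], is
$$\bar l_k=\epsilon\lambda_ky^k,\qquad \bar r_j(x)=\sum_s\frac js\rho_s\pi_{s,j}(x)\quad(j\ge2),\qquad \bar r_1=e-\bar r_+(x),\tag{1}$$
where $\bar r_+(x)=\sum_{j\ge2}\bar r_j(x)=x(1-\rho(1-x))$.

### The two-time covariance

Let $(\eta_k)$ and $(\chi_j)_{j\ge2}$ be two independent families of centred Gaussian processes. For $y_\circ\le y$ and $x_\circ\le x$, their covariances are
$$\begin{aligned}
\operatorname{Cov}(\eta_k(y),\eta_s(y_\circ))&=\mathbf 1_{k=s}\,k\epsilon\lambda_ky_\circ^k(1-\epsilon y^k),\\
\operatorname{Cov}(\chi_i(x),\chi_j(x_\circ))&=ij\sum_s\frac{\rho_s}s\,\pi_{s,i}(x)\big[\pi_{i,j}(x_\circ/x)-\pi_{s,j}(x_\circ)\big].
\end{aligned}\tag{2}$$
Put $\eta=\sum_k\eta_k$ and $\theta(y)=\sum_k(\eta_k(1)-\eta_k(y))/k$. Define vectors $S(y)$ and $w(y)$ by
$$\begin{aligned}
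S^{l_k}&=\eta_k+k\bar l_k\theta/e, & w^{l_k}&=0,\\
S^{r_j}&=\chi_j(x)+\bar r_j'(x)\,(\eta/y+x'\theta/x), & w^{r_j}&=\bar r_j'(x)/y\quad(j\ge2),\\
S^{r_1}&=\textstyle\sum_kS^{l_k}-\sum_{j\ge2}S^{r_j}, & w^{r_1}&=-\bar r_+'(x)/y.
\end{aligned}$$

**Theorem 1.** Let $\epsilon,y_0\in(0,1)$, and suppose $\bar r_1>0$ on $[y_0,1]$. Then $\xi^{-1/2}(\mathbf X_{\lfloor\xi t(y)\rfloor}-\xi\bar{\mathbf X}(y))$ converges weakly, as a process on $[y_0,1]$, to a continuous centred Gaussian process $G$. For $y_\circ\le y$,
$$\mathbb E\,G(y)G(y_\circ)^{\mathsf T}=\mathbb E\,S(y)S(y_\circ)^{\mathsf T}-e(y_\circ)(1-e(y))\,w(y)w(y_\circ)^{\mathsf T}.\tag{3}$$

To recover the formulas of [1], take $y_\circ=y$. With $F$, $G_j$ and $V_{i,j}$ as defined there, substitute
$$\operatorname{Var}\theta=-F,\quad \operatorname{Cov}(\eta_k,\theta)=\epsilon\bar l_k(y^k-1),\quad \bar r_j'=-G_j,\quad \operatorname{Cov}(\chi_i,\chi_j)=\mathbf 1_{i=j}\,i\bar r_i-V_{i,j}.$$

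### The scaling law

Let $W$ be a two-sided standard Brownian motion. The function $W(u)+u^2/2$ has an almost surely unique minimiser $\tau$ [11]. Define
$$M=-\min_u\big(W(u)+u^2/2\big),\qquad \Omega=\mathbb EM,\qquad \kappa=\mathbb E|\tau|-\operatorname{Var}M.$$
The constant $\Omega$ is that of [4]. Lemma 6 shows that $\kappa>0$.

Let $\epsilon^*\in(0,1)$ be the threshold, and put $f(y)=y-1+\rho(1-\epsilon^*\lambda(y))$. We make the usual nondegeneracy assumption.

**(C)** The function $f$ is positive on $(0,1]$ except at points $y_1>\dots>y_\nu$ of $(0,1)$, where $\nu\ge1$. At these points $f(y_i)=0$ and $f''(y_i)>0$.

Put $x_i=\epsilon^*\lambda(y_i)$, $p_i=\rho'(1-x_i)$ and $D_i=y_i+x_ip_i$. Write $\hat\lambda(u)=(u\lambda(u))'$ and $\hat\rho(u)=(u\rho(u))'$. Define
$$\beta_i=\frac1{\lambda(y_i)}\left(\frac{\epsilon^{*2}\lambda''(y_i)^2p_i}{\Lambda^2f''(y_i)}\right)^{1/3},$$
$$\mathsf K_{ij}=\frac{(D_i-1)(D_j-1)+\min(p_i,p_j)-\hat\rho((1-x_i)(1-x_j))-\epsilon^{*2}p_ip_j\hat\lambda(y_iy_j)}{\Lambda\,\lambda(y_i)\lambda(y_j)\,p_ip_j}.\tag{4}$$
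Set
$$\delta_n=n^{-1/2}\log n\ \text{ if }\nu=1,\qquad \delta_n=n^{-3/8}\log n\ \text{ if }\nu\ge2.$$
Fix $0<\vartheta<\Lambda\epsilon^*\int_0^{y_\nu}\lambda$. As in [3], let $P_\vartheta(n,\epsilon)$ be the probability that at least $\vartheta n$ variables remain erased.

**Theorem 2.** Assume (C). For large $n$, let $Z$ be a centred Gaussian vector with covariance $\mathsf K-\kappa n^{-1/3}\operatorname{diag}(\beta_i^2)$. Uniformly in $\epsilon\in[0,1]$,
$$1-P_\vartheta(n,\epsilon)=\mathbb P\Big(Z_i<\sqrt n\,(\epsilon^*-\Omega\beta_in^{-2/3}-\epsilon)\text{ for all }i\Big)+O(\delta_n).$$
In particular, for $\nu=1$, with $\alpha^2=\mathsf K_{11}$ and $\beta=\beta_1$,
$$\boxed{P_\vartheta(n,\epsilon)=Q\left(\frac{\sqrt n\,(\epsilon^*-\Omega\beta n^{-2/3}-\epsilon)}{\sqrt{\alpha^2-\kappa\beta^2n^{-1/3}}}\right)+O\left(\frac{\log n}{\sqrt n}\right).}\tag{5}$$
If all variable degrees are at least 3, the same statements hold for the full block erasure probability $P_B$.

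Here $\alpha$ is the slope parameter of [1], and $\Omega\beta$ is the shift conjectured in [3]. For fixed $v=\sqrt n(\epsilon^*-\Omega\beta n^{-2/3}-\epsilon)/\alpha$, equation (5) gives
$$P_\vartheta=Q(v)-\frac{\kappa\beta^2}{2\alpha^2}\,v\varphi(v)\,n^{-1/3}+O(n^{-1/2}\log n).$$
So the conjectured error $O(n^{-1/3})$ holds, and it is sharp whenever $v\ne0$.

### Random hypergraphs

Fix $l\ge3$. Take $n$ hyperedges, each a list of $l$ independent uniform choices among $m=\lfloor n(\rho_c+rn^{-1/2})\rfloor$ vertices, where $\rho_c$ is the 2-core threshold. Let $P_l$ be the probability that the 2-core is nonempty. Theorem 2.3 of [4] provides constants $\alpha_l,\beta_l$ such that, for fixed $r$ and $v=r/\alpha_l$,
$$P_l=Q(v)+\Omega\beta_l\varphi(v)n^{-1/6}+O(n^{-\eta})\qquad(\eta<5/26).\tag{6}$$

**Theorem 3.** With the same constants,
$$P_l=Q(v)+\Omega\beta_l\varphi(v)\,n^{-1/6}+\tfrac12(\Omega^2-\kappa)\beta_l^2\,v\varphi(v)\,n^{-1/3}+O(n^{-1/2}\log n).$$

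## 3. Markov chains tangent to a boundary

Theorems 2 and 3 follow from a general result. The notation of Sections 3 and 4 is local to them.

Put $L=\log n$. "With high probability" (whp) means with probability $1-O(n^{-1/2})$. All estimates are uniform in a real parameter $|\zeta|\le K\sqrt L$, for any fixed $K$.

Let $X$ be a continuous-time chain in $\mathbb Z^d$ with finitely many jump types $a$. Type $a$ has jump vector $\ell_a$ and rate $q_a(X)$. The chain is stopped at $\Theta=\inf\{t:X_1(t)\le0\}$. Let $z:[0,T]\to\mathbb R^d$ solve $\dot z=F(z)$, where $F=\sum_a\ell_a\gamma_a$. Assume the following.

**(H1)** In a neighbourhood of the orbit, $\gamma_a(z)=z_1^{k_a}\tilde\gamma_a(z)$, with $k_a\ge0$ an integer and $\tilde\gamma_a$ smooth and positive. When $X/n$ is in this neighbourhood and $X_1>0$, we have $q_a(X)=n\gamma_a(X/n)+O(1)$.

**(H2)** We have $z_1>0$ except at interior times $t_1<\dots<t_\nu$, where $z_1(t_i)=0$ and $c_i:=\ddot z_1(t_i)>0$. Also $\sigma(t)^2:=\sum_a\ell_{a,1}^2\gamma_a(z(t))>0$ on $[0,T]$.

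**(H3)** There is a coupling in which $X(0)=nz(0)+\sqrt n(V_0+\zeta\mu_0)+O(L)$ whp. Here $\mu_0$ is fixed, and $V_0$ has a fixed centred Gaussian law.

Put $A(t)=DF(z(t))$. With independent Brownian motions $B_a$, independent of $V_0$, define
$$\dot\mu=A\mu,\quad\mu(0)=\mu_0,\qquad dV=AV\,dt+\sum_a\ell_a\sqrt{\gamma_a(z(t))}\,dB_a,\quad V(0)=V_0.\tag{7}$$
Set
$$\sigma_i=\sigma(t_i),\qquad h_i=\sigma_i^{4/3}c_i^{-1/3}n^{-1/6},\qquad \Sigma_{ij}=\operatorname{Cov}(V_1(t_i),V_1(t_j)).$$
Let $\Psi(m,\mathsf S)$ be the probability that a Gaussian vector with mean $m$ and covariance $\mathsf S$ has all coordinates positive.

**Theorem 4.** Under (H1)–(H3), with $\nu\ge1$, the matrix $\Sigma$ is positive definite and
$$\mathbb P(\Theta>T)=\Psi\Big(\big(\zeta\mu_1(t_i)-\Omega h_i\big)_i,\ \Sigma-\kappa\operatorname{diag}(h_i^2)\Big)+O(\delta_n).$$

The first ingredient is a coupling. Some rates vanish at the critical times, so their square roots are not Lipschitz. We deal with this by rotating the driving noise so that the resulting error does not enter the first coordinate directly.

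**Lemma 5.** Assume (H1)–(H3), allowing $\nu=0$. There is a coupling in which, whp, for all $t\le T\wedge\Theta$,
$$|X-nz|\le C\sqrt{nL},\qquad |X-nz-\sqrt n(V+\zeta\mu)|\le Cn^{1/8}L.$$
If $\nu=1$, the first coordinate of the second difference is $O(L)$ for $t\le(t_1+n^{-1/8})\wedge\Theta$.

*Proof.* We use three standard facts.

* A unit Poisson process $\Pi$ and a Brownian motion $\mathcal W$ can be coupled so that $\sup_{s\le Cn}|\Pi(s)-s-\mathcal W(s)|=O(L)$ whp. This is the Komlós–Major–Tusnády theorem [8, Ch. 7].
* Orthogonal continuous martingales starting at zero are independent Brownian motions run at their quadratic variations, on an extended probability space. This is Knight's theorem [13, Ch. V].
* By Gaussian maximal bounds and a union bound, whp
$$|\mathcal W(s)-\mathcal W(s')|\le C\sqrt{L(1+|s-s'|)}\le|s-s'|+C'L\tag{8}$$
for all $s,s'$ in a given interval of length $O(n)$.

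*Step 1: from the chain to a diffusion.* Multiply the $\gamma_a$ by a smooth cutoff equal to 1 near the orbit, and shrink the neighbourhood accordingly. Take a weak solution of
$$dZ=nF(Z/n)\,dt+\sum_a\ell_a\sqrt{n\gamma_a^+(Z/n)}\,d\tilde B_a,\qquad Z(0)=nz(0)+\sqrt n(V_0+\zeta\mu_0),$$
where $\gamma^+=\max(\gamma,0)$. It exists because the coefficients are bounded and continuous.

Apply Knight's theorem conditionally on $(X(0),V_0)$. The $a$th stochastic integral becomes $\mathcal W_a(\int_0^tn\gamma_a^+(Z/n))$, where the $\mathcal W_a$ are independent of each other and of the initial data. Using fresh randomness, couple a Poisson process $\Pi_a$ to each $\mathcal W_a$. Then
$$X(t)=X(0)+\sum_a\ell_a\Pi_a\Big(\int_0^tq_a(X)\Big)$$
defines a chain with the required law [8, Ch. 6].

Until $X$ stops or $X/n$ leaves the neighbourhood, $\gamma_a(X/n)\ge0$. Hence $q_a(X)$ differs from both $n\gamma_a(Z/n)$ and $n\gamma_a^+(Z/n)$ by $O(1+|X-Z|)$. By (8),
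$$|X-Z|(t)\le CL+C\int_0^t|X-Z|,$$
so Gronwall's inequality gives $X-Z=O(L)$. The same inequality and (8) give $|Z-nz|\le C\sqrt{nL}$ on $[0,T]$. In particular, whp $X/n$ does not leave the neighbourhood before $T\wedge\Theta$.

*Step 2: rotation.* Put $\varrho=\sqrt{L/n}$, and define vectors indexed by $a$:
$$g_a=\sqrt{\gamma_a^+(Z/n)},\qquad g_a^0=\sqrt{\gamma_a(z)},\qquad v_a=\ell_{a,1}g_a,\qquad v_a^0=\ell_{a,1}g_a^0.$$
On the event $\sup_t|Z/n-z|\le C\varrho$,
$$|g-g^0|^2\le\frac{C\varrho^2}{z_1+\varrho},\qquad \big||v|-|v^0|\big|\le C\varrho.\tag{9}$$
For the first bound, $\sqrt{\gamma_a^+}$ is Lipschitz near the orbit unless $k_a=1$. When $k_a=1$, use $|\sqrt p-\sqrt q|^2\le\min(|p-q|,|p-q|^2/q)$. The second bound holds because $|v|^2$ is Lipschitz in $Z/n$ and $|v^0|=\sigma$ is bounded below.

Let $\mathsf O(t)$ be the rotation in the plane of $v,v^0$ that takes $v/|v|$ to $v^0/|v^0|$. Take $\mathsf O=\mathrm{Id}$ if these unit vectors coincide or if $v\cdot v^0\le0$. On the event above, $\|\mathsf O-\mathrm{Id}\|\le C|g-g^0|$.

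By Lévy's characterisation, $B=\int\mathsf O\,d\tilde B$ is a standard Brownian motion independent of the initial data. Use it in (7). On the same event,
$$v^0\cdot dB=\frac{|v^0|}{|v|}\,v\cdot d\tilde B.\tag{10}$$

*Step 3: linearisation.* Let $E=Z-nz-\sqrt n(V+\zeta\mu)$. Taylor's formula gives
$$E(t)=\int_0^tAE+O(L)+\mathcal M(t),\qquad \mathcal M=\sqrt n\sum_a\ell_a\int(g_a\,d\tilde B_a-g_a^0\,dB_a).$$
Put $I(t)=\int_0^t(z_1+\varrho)^{-1}$. By (9), each coordinate of $\mathcal M$ has quadratic variation at most $CL\,I(t)$. By (9) and (10), the first coordinate has quadratic variation at most $CL$.

Each coordinate is a time-changed Brownian motion. Applying (8) and Gronwall's inequality, and then using the equation for $E_1$, we get whp
$$|E(t)|\le CL\big(1+\sqrt{I(t)}\big),\qquad |E_1(t)|\le CL\Big(1+\int_0^t\sqrt I\Big).$$
The zeros of $z_1$ are quadratic, so $I(T)\le C\varrho^{-1/2}\le Cn^{1/4}$. If $\nu=1$, then also $I(t)\le C/(t_1-t)$ for $t<t_1$. Therefore $\int_0^{t_1+n^{-1/8}}\sqrt I=O(1)$. ∎

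## 4. Proof of Theorem 4

Define
$$m(b)=\min_u\big(W(u)+u^2/2+bu\big),\qquad R=\sup\{|u|:W(u)+u^2/2-|u|\le0\}.$$
For $|b|\le1$, every minimiser lies in $[-R,R]$. Thus $m$ is $R$-Lipschitz on $[-1,1]$.

**Lemma 6.** We have $\mathbb P(R>H)\le Ce^{-cH^3}$, and $M$ has all moments. Moreover, for real $b$ and $H>0$,
$$\mathbb E\,m(b)=-\Omega-b^2/2,\qquad \operatorname{Cov}(M,W(\pm H))=-\tfrac12\mathbb E\min(|\tau|,H),\qquad \kappa>0.$$

*Proof.* The tail bound follows from the reflection principle on dyadic intervals. Since $0\le M\le\max_{|u|\le R}|W(u)|$, all moments of $M$ are finite.

Completing the square gives
$$m(b)=W(-b)-b^2/2+\min_u\big(W(u-b)-W(-b)+u^2/2\big).$$
The last term has the law of $-M$, which gives $\mathbb E\,m(b)$.

Let $k_u\in L^2(\mathbb R)$ represent $W(u)$ as a Wiener integral, so that $\|k_u\|^2=|u|$. Approximate $M$ by minimising over finite grids that contain 0 and increase to a dense set. The approximations converge in $L^2$. Their minimisers converge to $\tau$ and are dominated by $R$. Since the Malliavin derivative is closed [14, Ch. 1], $DM=-k_\tau$.

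Gaussian integration by parts gives $\operatorname{Cov}(M,W(\pm H))=-\mathbb E\langle k_\tau,k_{\pm H}\rangle$. This is the stated formula, because $\tau$ is symmetric. (Identities of this kind appear in [12].)

Finally, let $M^{(j)}$ be the projection of $M$ on the $j$th Wiener chaos. Then
$$\kappa=\mathbb E\|DM\|^2-\operatorname{Var}M=\sum_{j\ge2}(j-1)\|M^{(j)}\|_2^2.$$
This vanishes only if $M$ is Gaussian. But $M$ is nonnegative and not constant. ∎

**Step 1: localisation.** Put $Y(t)=\sqrt n\,z_1(t)+V_1(t)+\zeta\mu_1(t)$, and let $Y_i$ be its minimum on $|t-t_i|\le n^{-1/8}$. By the first bound of Lemma 5, whp the chain can stop only within $O((L/n)^{1/4})$ of some $t_i$. The other bounds show that, whp,
$$\min_iY_i>C\delta_n\ \Longrightarrow\ \Theta>T\ \Longrightarrow\ \min_iY_i>-C\delta_n.\tag{11}$$

Let $s_i=(\sigma_i/c_i)^{2/3}n^{-1/3}$, so that $\sigma_i\sqrt{s_i}=\sqrt n\,c_is_i^2=h_i$. Let $H=K_1L^{1/3}$ with $K_1$ a large constant, and put
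$$\Delta=Hn^{-1/3},\qquad \mathcal I_i=[t_i-Hs_i,\ t_i+Hs_i].$$
By (8) and scaling, whp $|V|\le C\sqrt L$ and $|V(t)-V(s)|\le C\sqrt{L(|t-s|+1/n)}$ throughout $[0,T]$. For $Hs_i\le|t-t_i|\le n^{-1/8}$, it follows that
$$Y(t)-Y(t_i)\ge\tfrac14c_i\sqrt n(t-t_i)^2-C\sqrt{L|t-t_i|}>0.$$
So whp $Y_i$ is attained in $\mathcal I_i$.

**Step 2: separating the noise in the windows.** The martingale part of $V_1$ is $\int\sigma\,dB^\circ$ for a scalar Brownian motion $B^\circ$. The noise in (7) splits as $\psi(t)\,dB^\circ+dB^\perp$, where
$$\psi=\sigma^{-1}\sum_a\ell_a\ell_{a,1}\gamma_a(z)$$
is smooth and $\psi_1=\sigma$. The Gaussian martingale $B^\perp$ is independent of $B^\circ$ and has first coordinate zero.

Let $\Phi(t,s)$ be the fundamental matrix of $A$. Take a nonzero linear combination of the $V_1(t_i)$, and let $i$ be its last index with nonzero coefficient. Its integrand against $dB^\circ(s)$ tends to a nonzero multiple of $\sigma_i$ as $s\uparrow t_i$. So it has positive variance, and $\Sigma$ is positive definite.

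Define
$$V^{\rm in}(t)=\int_{[0,t]\cap\bigcup_j\mathcal I_j}\Phi(t,s)\psi(s)\,dB^\circ(s),\qquad V^{\rm out}=V-V^{\rm in},$$
$$W_i(u)=s_i^{-1/2}\big(B^\circ(t_i+s_iu)-B^\circ(t_i)\big)\qquad(|u|\le H).$$
Extend the $W_i$ to $\mathbb R$ with fresh randomness. They are independent two-sided Brownian motions, independent of $V^{\rm out}$. Let $m_i,M_i,R_i$ be the corresponding copies of $m,M,R$. Put
$$N_i=-h_iW_i(-H)+\sum_{j<i}\big(\Phi(t_i,t_j)\psi(t_j)\big)_1\sqrt{s_j}\,\big(W_j(H)-W_j(-H)\big).$$

Freeze the smooth kernel $\Phi\psi$ at the centres of the windows. Integration by parts bounds the error by $O(\Delta^{3/2}\sqrt L)=O(L/\sqrt n)$ whp. Thus, uniformly for $|u|\le H$,
$$V_1^{\rm in}(t_i+s_iu)=N_i+h_iW_i(u)+O(L/\sqrt n).$$

On $\mathcal I_i$, the process $V_1^{\rm out}$ has derivative $(AV^{\rm out})_1$, whose oscillation there is $O(\sqrt{\Delta L})$ whp. Also $\sqrt n\,z_1(t_i+s_iu)=h_iu^2/2+O(\sqrt n\Delta^3)$. Consequently
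$$Y(t_i+s_iu)=\Gamma_i+N_i+h_i\big(W_i(u)+u^2/2+b_iu\big)+O(L/\sqrt n),$$
where
$$\Gamma_i=V_1^{\rm out}(t_i)+\zeta\mu_1(t_i),\qquad b_i=\frac{s_i}{h_i}\big((AV^{\rm out})_1(t_i)+\zeta\dot\mu_1(t_i)\big).$$
The pair $(\Gamma,b)$ is Gaussian and independent of the $W_i$. By independence and the Itô isometry,
$$\operatorname{Cov}\Gamma=\Sigma-\operatorname{Cov}N+O(\Delta^2).\tag{12}$$
In particular $\operatorname{Cov}\Gamma\to\Sigma$, so $\Gamma$ is uniformly nondegenerate.

Write $J_i(b)=N_i+h_im_i(b)$. Whp,
$$R_i\le H,\qquad |b_i|\le Cn^{-1/6}\sqrt L,\qquad \sup_{|b|\le1}|J_i(b)|\le Cn^{-1/6}L^{2/3}.\tag{13}$$
Hence $Y_i=\Gamma_i+J_i(b_i)+O(L/\sqrt n)$ whp. By (11), it remains to estimate
$$\mathbb P\big(\Gamma_i+J_i(b_i)>0\text{ for all }i\big)\tag{14}$$
after shifting the mean of $\Gamma$ by $\pm C\delta_n$. We keep the name $\Gamma$ for the shifted vector.

**Step 3: removing the slopes.** We replace the $b_i$ by 0, one at a time, and show that each replacement changes (14) by $O(\delta_n)$.

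On (13), the $i$th indicator can change only if $|\Gamma_i+J_i(0)|\le Cn^{-1/3}L^{5/6}$. For $j\ne i$, the $j$th indicator can differ from $\mathbf 1\{\Gamma_j>0\}$ only if $|\Gamma_j|\le Cn^{-1/6}L^{2/3}$. The pair $(\Gamma_i,\Gamma_j)$ has bounded density and is independent of $J_i(0)$. So these two events occur together with probability $O(n^{-1/2}L^{3/2})$. This error arises only for $\nu\ge2$, and is then $O(\delta_n)$.

It therefore suffices to bound
$$\mathbb E\Big[\prod_{j\ne i}\mathbf 1\{\Gamma_j>0\}\,\Big(\mathbf 1\{\Gamma_i+J_i(b_i)>0\}-\mathbf 1\{\Gamma_i+J_i(0)>0\}\Big)\Big].\tag{15}$$

Regress $b_i$ on $\Gamma$, and write $b_i=b'+\omega\Gamma_i$, where $\omega=O(n^{-1/6})$ is the coefficient of $\Gamma_i$. Given $(\Gamma_j)_{j\ne i}$, the variables $b'$ and $\Gamma_i$ are independent. Whp $|b'|\le Cn^{-1/6}\sqrt L$, and we restrict to such values of $b'$.

If $|\Gamma_i|$ exceeds the last bound in (13), the slopes $b_i$ and $b'$ give the same indicator. Otherwise
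$$|J_i(b_i)-J_i(b')|\le h_iH|\omega\Gamma_i|=O(L/\sqrt n).$$
The conditional density of $\Gamma_i$ is bounded. So replacing $b_i$ by $b'$ changes (15) by $O(L/\sqrt n)$.

Now condition on $b'$ and $(\Gamma_j)_{j\ne i}$. Let $\Xi(u)$ be the conditional probability that $\Gamma_i+u>0$. Its first two derivatives are bounded. Averaging over the Brownian motions and using Lemma 6,
$$\begin{aligned}
\mathbb E\big[\Xi(J_i(b'))-\Xi(J_i(0))\big]
&=\Xi'(0)\,h_i\,\mathbb E[m_i(b')-m_i(0)]+O\Big(h_i|b'|\,\mathbb E\big[R_i(|J_i(0)|+|J_i(b')|)\big]\Big)\\
&=O\big(h_ib'^2+h_i^2|b'|\sqrt H\big)=O(L/\sqrt n).
\end{aligned}$$
This proves the claim.

**Step 4: matching two moments.** Put $J=(N_i-h_iM_i)_i$. Up to $O(\delta_n)$, the probability (14) equals $\mathbb E\,\Psi(\mathbb E\Gamma+J,\operatorname{Cov}\Gamma)$.

For covariances near $\Sigma$, the function $\Psi$ has bounded derivatives of each fixed order. It satisfies the heat equation: its derivative in the covariance direction $\mathsf S$ is $\frac12\sum\mathsf S_{ij}\partial_i\partial_j\Psi$. Taylor expansion therefore gives
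$$\mathbb E\,\Psi(\mathbb E\Gamma+J,\operatorname{Cov}\Gamma)=\Psi(\mathbb E\Gamma+\mathbb EJ,\ \operatorname{Cov}\Gamma+\operatorname{Cov}J)+O\big(\mathbb E|J-\mathbb EJ|^3+\|\operatorname{Cov}J\|^2\big).$$
The remainder is $O(n^{-1/2}H^{3/2})=O(\delta_n)$.

We have $\mathbb EJ_i=-\Omega h_i$. By Lemma 6, $M_j$ is uncorrelated with $W_j(H)-W_j(-H)$, and
$$\operatorname{Var}M_j+2\operatorname{Cov}(M_j,W_j(-H))=-\kappa+O(1/n)$$
when $K_1$ is large. Hence
$$\operatorname{Cov}J=\operatorname{Cov}N-\kappa\operatorname{diag}(h_i^2)+O(1/n).$$
Adding (12) cancels $\operatorname{Cov}N$. The shift of the mean by $\pm C\delta_n$ changes $\Psi$ by $O(\delta_n)$. This proves Theorem 4. ∎

## 5. The decoder satisfies (H1) and (H3)

For LDPC ensembles, the large parameter in Section 3 is $\xi$.

### Transitions

Reveal the matching one edge at a time. Call an unmatched variable socket *free* if its variable is known. Repeat the following moves.

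* **Check move.** If there is a free socket, match it to a uniform unmatched check socket.
* **Variable move.** Otherwise, take the socket of a check of residual degree one and match it to a uniform unmatched variable socket. That variable becomes known. If there is no such check, stop.

The states with no free socket are the residual graphs of the decoder. A decoder step consists of a variable move that finds a variable of some degree $k$, followed by $k-1$ check moves.

Let those moves hit checks of current degrees $j_1,\dots,j_{k-1}$. The type $a=(k;j_1,\dots,j_{k-1})$ determines the jump of $\mathbf X$. While a positive fraction of the edges remains, this type has probability $\gamma_a(\mathbf X/\xi)+O(1/\xi)$, where
$$\gamma_a=\frac{l_k}N\prod_{i=1}^{k-1}\frac{r_{j_i}}N,\qquad N=\sum_sl_s.$$

Perform steps at the times of an independent Poisson process of rate $\xi$, and take $r_1$ as the first coordinate. The fluid limit is $z(t(y))=\bar{\mathbf X}(y)$, by [6]. For $y>0$, all $\bar l_k$ with $\lambda_k>0$ and all $\bar r_j$ with $2\le j\le d_c$ are positive. So (H1) holds. A type with every $j_i=d_c$ changes $r_1$ by $-1$, so $\sigma>0$.

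### Initial condition

**Lemma 7.** Let $\mathbf w$ be a random point of a translate of a fixed lattice, and let $\bar{\mathbf w}$ lie in the affine span of that translate. Put $u=(\mathbf w-\bar{\mathbf w})/\sqrt n$. Suppose that $\mathbb P(|u|>K\sqrt{\log n})=O(1/n)$ for some $K$. Suppose also that, for each fixed $K$, the point probabilities on $|u|\le K\sqrt{\log n}$ are
$$c_ne^{-q(u)/2}\big(1+O(n^{-1/2}(1+|u|^3))\big),$$
with $q$ a positive definite quadratic form on the span of the lattice. Then one can couple $\mathbf w=\bar{\mathbf w}+\sqrt n\,\mathcal G+O(1)$ whp, where $\mathcal G$ has density proportional to $e^{-q/2}$.

*Proof.* Round $\bar{\mathbf w}+\sqrt n\,\mathcal G$ to the translated lattice using a fixed fundamental cell. The rounded point satisfies the same two hypotheses, with some constant $c_n'$. Summing over $|u|\le K\sqrt{\log n}$, for $K$ large, gives $c_n/c_n'=1+O(n^{-1/2})$. The two laws are therefore at total variation distance $O(n^{-1/2})$. Use a maximal coupling. ∎

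Let $A_k$ count the erased variables of degree $k$. Let $C_{s,j}$ count the checks of degree $s$ with $j$ edges to erased variables. The vector $\mathbf w=(A,C)$ satisfies
$$\sum_jC_{s,j}=m_s,\qquad \sum_kkA_k=\sum_{s,j}jC_{s,j}=:N.$$
Given $N$, the check sockets attached to erased variables form a uniform $N$-subset. So, on these constraints,
$$\mathbb P(\mathbf w)=\frac{\prod_k\pi_{n_k,A_k}(\epsilon)\ \prod_s\operatorname{Mult}\big(m_s,\pi_{s,\cdot}(\epsilon)\big)(C_{s,\cdot})}{\pi_{\xi,N}(\epsilon)}.\tag{16}$$

Centre $\mathbf w$ at the mean of the product law in the numerator. Stirling's formula gives the local estimate of Lemma 7 with $q=q_A+q_C-q_N$, the three forms coming from the three factors.

The forms $q_A$ and $q_C$ are positive definite in their own variables. Under the multinomial law, $\sum jC_{s,j}$ has variance $\xi\epsilon(1-\epsilon)$, so Cauchy–Schwarz gives $q_C\ge q_N$. If $q(u)=0$, then the $A$-part of $u$ vanishes. The constraint then gives $q_N=0$, so $q_C=0$ and $u=0$. Thus $q$ is positive definite.

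For the tail estimate, Hoeffding's inequality gives $|N-\epsilon\xi|\le K'\sqrt{\xi\log\xi}$ with probability $1-O(1/\xi)$. For such $N$, the denominator in (16) is at least $\xi^{-K''}$. Under the product law, $|u|>K\sqrt{\log\xi}$ has probability at most $\xi^{-K''-1}$ if $K$ is large.

Since $\mathbf X_0$ is a linear image of $\mathbf w$, this proves (H3) for fixed $\epsilon$, with $\zeta=0$.

Now let $\epsilon=\epsilon^*-\zeta/\sqrt\xi$ with $\zeta=O(\sqrt{\log\xi})$. The estimates above are locally uniform in $\epsilon$, and $q$ is a smooth positive definite family on a fixed space. Replacing $q$ by its value at $\epsilon^*$ therefore changes $\sqrt\xi\,\mathcal G$ by $O(\log\xi)$ whp. Linearising the centre in $\epsilon$ also costs $O(\log\xi)$. So (H3) holds around the critical orbit, and $\mu(t)=-\partial_\epsilon z(t)$.

## 6. Proof of Theorem 1

**Existence of the limit.** Apply Lemma 5 with $\nu=0$, on a slightly longer time interval. The fluctuations in Poisson time converge to $V$.

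The number of steps is a linear function of $X(t)-X(0)$. So its fluctuations converge jointly to a Brownian motion $B_0$ that is a linear function of $V(t)-V(0)$. Inverting the clock shows that the fluctuations in discrete time converge to the Gaussian process
$$G=V-\dot z\,B_0.\tag{17}$$
The discrete chain is independent of the clock, so $G$ is independent of $B_0$.

**An exact representation.** Give all $2\xi$ sockets independent uniform labels in $(0,1)$. Keep two levels $\hat x$ and $\hat y$, both initially 1. In a check move, choose the unmatched check socket with the largest label, and lower $\hat x$ to that label. In a variable move, do the same with the variable sockets and $\hat y$. No other choice uses the labels.

By induction, given the past, the unmatched labels are independent, and uniform on $(0,\hat x)$ and $(0,\hat y)$ on the two sides. Hence each chosen socket is uniform, as required.

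If $N$ sockets per side are unmatched, either move multiplies $\hat x\hat y$ by the maximum of $N$ uniform variables. This factor is independent of the past and of the socket chosen. Each move reduces $N$ by one. Thus, when $N$ sockets per side remain,
$$\hat x\hat y=U_{(N+1)}.\tag{18}$$
Here $U_{(1)}<\dots<U_{(\xi)}$ are uniform order statistics, **independent of the decoding trajectory**, and $U_{(\xi+1)}=1$. If the decoder stops, we complete the sequence with fresh independent factors.

Let $\mathbf L_k(y)$ be $k$ times the number of erased variables of degree $k$ whose labels are all below $y$. Let $\mathbf R_j(x)$ be $j$ times the number of checks with exactly $j$ labels below $x$. After each decoder step,
$$l_k=\mathbf L_k(\hat y),\qquad r_j=\mathbf R_j(\hat x)\quad(j\ge2).\tag{19}$$
The first identity holds because an erased variable becomes known exactly when $\hat y$ reaches its largest label. For the second, a matched check socket with label below $\hat x$ was used in a variable move. It was then the last socket of its check, and the other sockets of that check had been chosen in check moves. That check has only one label below $\hat x$, so it contributes to neither side.

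**Passing to the limit.** The families $\mathbf L$ and $\mathbf R$ are independent. They are linear combinations of empirical distribution functions over independent nodes. By Donsker's theorem, their fluctuations on the scale $\sqrt\xi$ converge to continuous Gaussian processes. Computing the covariance for one node gives (2).

The quantile process of $U$ converges to a Brownian bridge $d$. Pass to a subsequence along which all these processes and the decoder fluctuations converge jointly. Then $d$ is independent of $G$.

The number of completed steps is $\sum_k(\mathbf L_k(1)-\mathbf L_k(\hat y))/k$. Setting it equal to $\lfloor\xi t(y)\rfloor$ and linearising gives $\sqrt\xi(\hat y-y)\to\theta/x$. By (19), $G^{l_k}=S^{l_k}$, so $\sum_kG^{l_k}=\eta+e'\theta/x$. Linearising (18) now gives
$$\sqrt\xi(\hat x-x)\to\eta/y+x'\theta/x+d(e)/y.$$
Using (19) again, together with $r_1=\sum_kl_k-\sum_{j\ge2}r_j$, we obtain
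$$S(y)=G(y)-w(y)\,d(e(y)).$$
The two processes on the right are independent. Taking covariances proves (3). ∎

## 7. Proof of Theorem 2

Put $t_i=t(y_i)$ at $\epsilon^*$. Choose $T\in(t_\nu,t(0))$ so that the fluid fraction of remaining variables at time $T$ is below $\vartheta$.

By Lemma 5, whp the decoder either stops near some $t_i$ with more than $\vartheta n$ variables left, or reaches $T$ with fewer. So for $|\epsilon-\epsilon^*|\le K\sqrt{\log n/n}$,
$$1-P_\vartheta=\mathbb P(\Theta>T)+O(n^{-1/2}).$$
We now compute the quantities in Theorem 4.

**Local constants.** We have $\bar r_1=xf$ and $dy/dt=-1/x$. At a critical point, $\rho(1-x_i)=1-y_i$ and $x'(y_i)p_i=1$. Therefore
$$c_i=f''(y_i)/x_i>0,\qquad \mu_1(t_i)=x_i\lambda(y_i)p_i.$$
This also verifies (H2).

At $t_i$, the limiting increment of $r_1$ in one step is $\mathcal B-1$. Here $k$ is chosen with probability $\bar l_k/e$, and $\mathcal B$ is binomial with parameters $k-1$ and $\bar r_2/e=x_ip_i/y_i$. Thus $\mathbb E\mathcal B=x'(y_i)p_i=1$, and
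$$\sigma_i^2=\mathbb E\,\mathcal B(\mathcal B-1)=x_i\,\epsilon^*\lambda''(y_i)\,p_i^2.$$
It follows that
$$\frac{h_i}{\sqrt\Lambda\,\mu_1(t_i)}=\beta_in^{-1/6}(1+O(1/n)).\tag{20}$$
In particular $\beta_i>0$, because $\sigma_i>0$.

**The matrix $\Sigma$.** For $\epsilon<\epsilon^*$, equations (3) and (17) give the covariance of $V$. By (7), this covariance is continuous as $\epsilon\uparrow\epsilon^*$. Since $\dot z_1(t_i)=0$, the entry $\Sigma_{ij}$ is the $(r_1,r_1)$ entry of the right side of (3) at $(y_i,y_j)$, for $i\le j$.

The coefficient of $\theta$ in $S^{r_1}$ is $x^{-1}d\bar r_1/dy$, which vanishes at $y_i$. Also $\bar r_+'(x_i)=D_i$. With $\chi=\sum_{j\ge2}\chi_j$, we get
$$S^{r_1}(y_i)=-\frac{x_ip_i}{y_i}\eta(y_i)-\chi(x_i),\qquad w^{r_1}(y_i)=-\frac{D_i}{y_i}.$$
For $y_\circ\le y$ and $x_\circ=x(y_\circ)$, summing (2) gives
$$\begin{aligned}
\operatorname{Cov}(\eta(y),\eta(y_\circ))&=y_\circ\big(x_\circ+y_\circ x'(y_\circ)\big)-\epsilon^2yy_\circ\hat\lambda(yy_\circ),\\
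\operatorname{Cov}(\chi(x),\chi(x_\circ))&=x_\circ(1-x)\bar r_+'(x_\circ)+xx_\circ\big[\hat\rho(1-x)-\hat\rho((1-x)(1-x_\circ))\big].
\end{aligned}$$
For the second line, a check with $k$ labels below $x$ contributes $k-\mathbf 1_{k=1}$ to $\sum_{j\ge2}\mathbf R_j(x)$. Expanding the covariance of two such terms gives the formula.

Since $\hat\rho(1-x_i)=1-D_i+p_i$, we obtain, for $i\le j$,
$$\begin{aligned}
\Sigma_{ij}={}&x_jD_j\Big[\frac{x_ip_i}{y_i}+1-x_i-\frac{D_i(1-x_iy_i)}{y_i}\Big]\\
&+x_ix_j\Big[1-D_i+p_i-\hat\rho((1-x_i)(1-x_j))-\epsilon^{*2}p_ip_j\hat\lambda(y_iy_j)\Big].
\end{aligned}$$
The first bracket equals $x_i(D_i-1)$. Also $p_i\le p_j$, because $\rho'$ is increasing. Comparing with (4),
$$\Sigma_{ij}=\Lambda\,\mu_1(t_i)\mu_1(t_j)\,\mathsf K_{ij}.\tag{21}$$

**Conclusion.** Apply Theorem 4 with $\zeta=\sqrt\xi(\epsilon^*-\epsilon)$, and divide the $i$th coordinate by $\sqrt\Lambda\,\mu_1(t_i)$. By (20) and (21), this proves the stated formula for $|\epsilon-\epsilon^*|\le K\sqrt{\log n/n}$.

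The final erased set is the largest stopping set among the erased variables. (A stopping set is a set of variables that no check meets exactly once.) Hence $P_\vartheta$ is monotone in $\epsilon$. The Gaussian expression is also monotone, and for large $K$ it is within $O(1/n)$ of 0 or 1 at the two ends of the range above. So the estimate holds for all $\epsilon$.

**Small stopping sets.** Suppose all variable degrees are at least 3, and let $\vartheta$ be small. A set of $s\le\vartheta n$ variables has $w$ edges, where $3s\le w\le Cs$. Reveal these edges in turn.

If the set is a stopping set, at least $w/2$ of the edges hit a check that was already hit. Each edge does so with conditional probability at most $Cs/n$. So the set is a stopping set with probability at most
$$2^w(Cs/n)^{w/2}\le(C's/n)^{3s/2}.$$
Summing over sets gives
$$0\le P_B-P_\vartheta\le\sum_{1\le s\le\vartheta n}\binom ns(C's/n)^{3s/2}\le\sum_{1\le s\le\vartheta n}(C''s/n)^{s/2}=O(n^{-1/2}).\tag{22}$$
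This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

Use the state $(R,Z,N)$. Here $R$ counts vertices of degree one, $Z$ counts vertices of degree at least two, and $N$ counts the remaining hyperedge sockets. A step removes the socket at a vertex of degree one, and then the other $l-1$ sockets of its hyperedge, one at a time.

Given the remaining sockets and the two classes of vertices, the assignment of sockets to vertices is uniform subject to the degree conditions. This remains true when we reveal the vertex of one socket, delete that socket, and reveal the new class of the vertex. So the state is a Markov chain.

Let $S_k$ be a sum of $k$ independent Poisson$(s)$ variables, each conditioned to be at least 2. Write $a_s$, $v_s$ and $\pi_s$ for the mean, the variance and the mass at 2 of one summand. For an integer $j$, put $w=(j-ka_s)/\sqrt{kv_s}$. Then
$$\mathbb P(S_k=j)=\frac{e^{-w^2/2}}{\sqrt{2\pi kv_s}}\Big(1+O\Big(\frac1k+\frac{|w|+|w|^3}{\sqrt k}\Big)\Big),\tag{23}$$
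uniformly for $|w|\le k^{1/6}$ and $s$ in compact subsets of $(0,\infty)$. This standard estimate follows by tilting $s$ so that the mean is $j/k$, and applying the local Edgeworth expansion at the mean, where the $k^{-1/2}$ term vanishes [15, Ch. VII].

**(H1).** The next socket lies at a vertex of degree one with probability $R/N$. Choose $s$ with $a_s=(N-R)/Z$. By (23), the socket lies at a vertex of degree two with probability
$$\frac{2Z\pi_s}N\cdot\frac{\mathbb P(S_{Z-1}=N-R-2)}{\mathbb P(S_Z=N-R)}=\frac{2Z\pi_s}N+O(1/n).$$
The remaining probability is $(N-R-2Z\pi_s)/N+O(1/n)$. The last two main terms are smooth and positive functions of the rescaled state wherever $N>0$ and $N-R>2Z>0$.

Run the steps at rate $n$. The drift is then that of [4, (2.5)]. With $y=(1-t)^{1/l}$ and $s=ly^{l-1}/\rho_c$, its critical orbit is
$$z(t)=\Big(ly^{l-1}(y-1+e^{-s}),\ \ \rho_c\big(1-(1+s)e^{-s}\big),\ \ ly^l\Big).$$
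For $t<1$, this orbit lies in the region just described. So (H1) holds for every $T<1$.

**(H2).** By [4, Section 2 and Proposition 4.2], $z_1$ is positive on $[0,1)$ except at one interior time, where it vanishes and $\ddot z_1>0$. A step whose other $l-1$ sockets all lie at vertices of degree at least 3 changes $R$ by $-1$. So $\sigma>0$.

**(H3).** The initial vertex degrees are independent Poisson$(s)$ variables with $s=ln/m$, conditioned to sum to $ln$. Hence the probability of $(R,Z)$ is proportional to
$$\operatorname{Mult}\big(m;\,e^{-s},\,se^{-s},\,1-(1+s)e^{-s}\big)(m-R-Z,R,Z)\cdot\mathbb P(S_Z=ln-R).$$
Centre at the multinomial mean, where $w=0$ in (23). Stirling's formula and (23) give the local estimate of Lemma 7. The quadratic form is positive definite, because its multinomial part is positive definite and its other part is a square.

The expectation of $(R,Z)$ is within $O(1)$ of this centre. So the tail estimate follows from the bounded differences inequality. The form and the rescaled centre are smooth in $m/n$. As in Section 5, (H3) follows with $\zeta=r$.

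**Conclusion.** The proof of (22) applies unchanged and bounds the probability of a small nonempty core by $O(n^{-1/2})$. Take $T$ close to 1. Theorem 4 gives constants $a,b$, independent of $r$, such that
$$P_l=Q\left(\frac{ar-\Omega bn^{-1/6}}{\sqrt{1-\kappa b^2n^{-1/3}}}\right)+O(n^{-1/2}\log n).$$
Comparing the first two terms with (6) gives $a=1/\alpha_l$ and $b=\beta_l$. The argument of $Q$ is therefore
$$v-\Omega\beta_ln^{-1/6}+\tfrac12\kappa\beta_l^2v\,n^{-1/3}+O(n^{-1/2}).$$
Since $Q(v+u)=Q(v)-u\varphi(v)+\frac12u^2v\varphi(v)+O(|u|^3)$, Theorem 3 follows. ∎
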